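\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcounter{contador}
\newtheorem{propo}[contador]{Proposition}
\newtheorem{teo}[contador]{Theorem}
\newtheorem{lem}[contador]{Lemma}
\newtheorem{exa}[contador]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\wT}{\widetilde T}
\newcommand{\id}{\operatorname{Id}}

\title{Persistence and non-persistence\\ of periodic Lyness recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the boundedness of the positive solutions of
$x_{n+2}=(a_n+x_{n+1})/x_n$, where $\{a_n\}$ is positive and $k$-periodic. All
solutions are bounded for every choice of parameters exactly when
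$k\in\{1,2,3,6\}$. For each other $k$, boundedness holds on one open set of
parameters and fails on another. When $5\nmid k$ and $a_1\cdots a_k\neq1$, large
solutions are governed by an explicit standard-like map of the cylinder. If it
has no invariant circle, then $\log x_n$ reaches the order $\sqrt n$ for some
solution. If it has one, then always $\log x_n=O(n^{1/3})$, and if it has a KAM
circle, then all solutions are bounded. In particular they are bounded whenever
$\log(a_1\cdots a_k)$ is small and nonzero, whatever the individual parameters
are. The optimal threshold is asymptotic to $2\pi^2/\log k$.
\end{abstract}

\noindent{\sl 2020 Mathematics Subject Classification:} \texttt{39A22, 39A20, 37E40, 37J40}

\noindent{\sl Keywords:} Periodic difference equations, Lyness recurrence,
persistence, standard map, invariant circles, unbounded solutions.

\section{Introduction and main results}

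The positive solutions of the Lyness equation are bounded because they lie on the
compact level sets of a rational invariant, see \cite{BR}. The effect of a periodic
forcing on this equation is discussed by Camouzis and Ladas \cite[Sec.~5.43]{CL}
and has been studied in \cite{CGM12,CGM13,CZ,deA,JKN,KN}. Our subject is the
boundedness problem for
\begin{equation}\label{eq}
x_{n+2}=\frac{a_n+x_{n+1}}{x_n},\qquad a_{n+k}=a_n>0,\qquad x_1,x_2>0.
\end{equation}

Two facts were known. For $k\in\{1,2,3,6\}$ there is again an invariant and all
solutions are bounded; the case $k=6$ is due to Cima, Gasull and Ma\~nosa
\cite{CGM13}. For $k$ a multiple of $5$ there are unbounded solutions, first found
in examples \cite{CL,deA} and then for an open set of parameters \cite{CGM13}.
For the remaining periods, chaos was observed numerically in \cite{CGM13}, and
Cima and Zafar \cite{CZ} used the growth of degrees to exclude rational
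invariants. Neither of these decides boundedness. To our knowledge, no unbounded
solution was known when $5\nmid k$, and no open set of parameters with only bounded
solutions was known when $k\notin\{1,2,3,6\}$.

After fixing the notation, we state our results according to the value of $k$, and
then the two tools on which they rest.

\subsection{Notations and definitions}

Put $b_n=\log a_n$ and $z_n=\log x_{n+1}$. Then \eqref{eq} reads
\begin{equation}\label{eqz}
z_{n+1}+z_{n-1}=\log(a_n+e^{z_n}),\qquad n\in\Z .
\end{equation}
Its solutions form a plane $\cS$, on which each pair $(z_n,z_{n+1})$ is a global
coordinate system. The \emph{amplitude} of a solution is
$M_n=\max(|z_n|,|z_{n+1}|)$. The recurrence is \emph{persistent} if
$\sup_{n\ge0}M_n<\infty$ for every solution. Since $x_nx_{n+2}>a_n$, this is the
same as asking every $\{x_n\}_{n\ge1}$ to be bounded above. We do not require $k$ to be the
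primitive period, and $\cP_k\subset(\R^+)^k$ denotes the set of persistent
parameters. We write $A\asymp B$ when $A/B$ stays between two positive constants.

Set
\[
L=\log(a_1\cdots a_k),\qquad g(L)=L\sinh(2\pi^2/L).
\]
The function $g$ is even, and decreases from $\infty$ to $2\pi^2$ as $|L|$ goes
from $0$ to $\infty$. The parameters with a given $L$ form, in the coordinates
$b_1,\dots,b_k$, a hyperplane $\cH_L$.

Suppose that $5\nmid k$ and $L\ne0$. Since $n\mapsto n+5$ is a cyclic permutation
of $\Z/k\Z$, there is a $k$-periodic sequence of \emph{phases}
$\vartheta_n\in\R/\Z$, unique up to a common constant, with
\[
\vartheta_n-\vartheta_{n-5}=b_n/L \pmod 1 .
\]
Every $\vartheta\in(\R/\Z)^k$ occurs on every $\cH_L$ with $L\neq0$. Define
\[
p_n=\vartheta_n+\vartheta_{n+4}-\vartheta_{n-1},\qquad
q_n=\vartheta_n+\vartheta_{n+4}-\vartheta_{n+5},
\]
\begin{equation}\label{kappa}
\kappa(t)=\sum_{\nu=1}^\infty\sum_{n=1}^k
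\frac{\cos2\pi\nu(t-p_n)-\cos2\pi\nu(t-q_n)}{\nu L\sinh(2\pi^2\nu/L)} .
\end{equation}
The \emph{limit map} of \eqref{eq} is
\[
T(s,t)=(t,\;2t-s+\kappa(t)).
\]
It acts on the cylinder $\R^2/\Z(1,1)$, with angle $t \bmod 1$ and \emph{height}
$h=t-s$. There it is an exact area preserving twist map which commutes with
$(t,h)\mapsto(t,h+1)$. An \emph{invariant circle} is a homotopically nontrivial
invariant simple closed curve. A \emph{KAM circle} is an invariant
$C^\infty$ graph over the angle on which $T$ is $C^\infty$-conjugate to a
Diophantine rotation.

\subsection{Main results}

\begin{teo}\label{main}
\begin{enumerate}[(i)]
\item $\cP_k=(\R^+)^k$ if and only if $k\in\{1,2,3,6\}$.
\item For every $k$, each point $(a,\dots,a)$ with $a\ne1$ is interior to $\cP_k$.
For $k\notin\{1,2,3,6\}$, the complement of $\cP_k$ also has nonempty interior.
\item If $k\notin\{1,2,3,6\}$ and $5\nmid k$, then $\cP_k$ is not semialgebraic.
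\end{enumerate}
\end{teo}

\noindent{\bf Cases $\mathbf{5\nmid k}$.} Here the limit map decides how solutions grow.

\begin{teo}\label{crit}
Assume that $5\nmid k$ and $L\ne0$, and let $n\to+\infty$.
\begin{enumerate}[(i)]
\item Every solution satisfies $M_n=O(\sqrt n)$.
\item If $T$ has no invariant circle, some solution satisfies $M_n\asymp\sqrt n$.
\item If $T$ has an invariant circle, every solution satisfies $M_n=O(n^{1/3})$.
\item If $T$ has a KAM circle, then $(a_1,\dots,a_k)$ is interior to $\cP_k$.
\end{enumerate}
\end{teo}

Notice that $p_n-q_n=\vartheta_{n+5}-\vartheta_{n-1}$, so $\kappa\equiv0$ when
$k$ divides $6$. This accounts for the list $\{1,2,3,6\}$. For the other periods
the product of the parameters has an unexpected role.

\begin{teo}\label{prod}
Assume that $5\nmid k$ and $k\notin\{1,2,3,6\}$.
\begin{enumerate}[(i)]
\item There is an absolute constant $C_0$ such that \eqref{eq} is persistent
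whenever $L\ne0$ and $g(L)\ge C_0k$.
\item If $L\neq0$ and $g(L)\le\pi k/2$, or if $|L|$ is large enough, then $\cH_L$
meets the interior of the set of non-persistent parameters.
\item For all parameters in $\cH_0$ outside finitely many proper subspaces,
a nonempty open set of solutions satisfies $M_n\asymp n$.
\end{enumerate}
\end{teo}

Let $\rho_k$ be the largest number such that $0<|L|<\rho_k$ implies persistence.
By (i) and (ii), $0<\rho_k<\infty$, and $\pi k/2\le g(\rho_k)\le C_0k$ for
$k\ge13$. Hence
\[
\frac{2\pi^2}{\rho_k}=\log k+\log\log k+O(1).
\]
For $k=4$, the parameters $(2,2,1/4,d)$ are non-persistent for $d=1$ and persistent for
all other $d$ near $1$. The parameters $(A^2,A,A^3,1/A)$ are non-persistent for every
$A\ge100$. See Example~\ref{ex4}.

\medskip
\noindent{\bf Cases $\mathbf{5\mid k}$.} Let $\phi_r$ be the product of the $a_n$
with $1\le n\le k$ and $n\equiv r \pmod 5$. By \cite[Thm.~6]{CGM13}, the recurrence
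is non-persistent if no $\phi_r$ equals $1$ and $\min\phi_r<1<\max\phi_r$.
Proposition~\ref{small} gives a partial converse: it is persistent if the numbers
$\log\phi_r$ have the same sign, are comparable and are small.

\medskip
\noindent{\bf Long periods.} The limit map does not change when $b\in\cH_L$ is
moved by the lattice $L\Z^k\cap\cH_0$. The \emph{density} of a subset of $\cH_L$
invariant under this lattice is its relative measure in a fundamental domain.

\begin{teo}\label{long}
Let $k\to\infty$ with $5\nmid k$.
\begin{enumerate}[(i)]
\item Let $L_k\ne0$. If $g(L_k)/\sqrt k\to0$, the non-persistent parameters contain
a subset of $\cH_{L_k}$ whose density tends to $1$. If $g(L_k)/\sqrt k\to\infty$, the
persistent ones do.
\item For each $K>0$ the parameters can be chosen so that $\kappa$ tends to
$\frac K{2\pi}\cos2\pi t$ in $C^\infty$. Thus $T$ tends to Chirikov's standard map
\cite{Ch} with parameter $K$.
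\item For all large $k$ there is a nonempty open set of parameters for which the
solutions with $M_n\asymp\sqrt n$ have positive Lebesgue measure.
\end{enumerate}
\end{teo}

\subsection{Main tools}

A large solution stays near a $5$-periodic solution of
$y_{n+1}+y_{n-1}=\max(0,y_n)$, and drifts slowly along the pentagons formed by such
solutions. Our first tool describes the successive times at which it turns a
corner. Limit maps at infinity have been used in the same spirit for outer
billiards \cite{DF} and for Fermi--Ulam models \cite{DD}.

Let $N=\operatorname{lcm}(k,5)$ and $\ell_r=b_r+b_{r+5}+\dots+b_{r+N-5}$, for
$r\in\Z/5\Z$. Thus $\ell_r=L$ if $5\nmid k$, and $\ell_r=\log\phi_r$ if $5\mid k$.

\begin{teo}\label{red}
Assume that all $\ell_r$ are nonzero and have the same sign $\eps$. Put
$l_r=|\ell_r|$ and $\tau_n=\eps n/N$. There are constants $c,C>0$ and maps
\[
T_r(s,t)=\Big(t,\;t+\frac{l_{r+1}}{l_{r-1}}(t-s)+\kappa_r(t)\Big),\qquad r\in\Z/5\Z,
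\]
with $\kappa_r$ smooth and $1$-periodic, with the following property. For every
large $h_0$ there are smooth maps $\Xi_r:\R^2\to\cS$ and diffeomorphisms $\wT_r$ of
$\R^2$, commuting with the translation by $(1,1)$, such that:
\begin{enumerate}[(i)]
\item $\wT_r-T_r$ vanishes for $h\le h_0-1$. It and each of its derivatives are
$O(e^{-ch})$, uniformly in $h_0$. On $\{h\ge h_0\}$ the map $\Xi_r$ is a local
diffeomorphism and $\Xi_{r-1}\circ\wT_r=\Xi_r$.
\item If $(s,t)$ and $\wT_r(s,t)=(s',t')$ have heights at least $h_0$, then the solution
$\Xi_r(s,t)$ satisfies $h/C\le M_n\le Ch$ whenever $t\le\tau_n\le t'$.
\item A solution for which some $M_n$ is large enough equals $\Xi_r(s,t)$ for some
$r$ and some $(s,t)$ with $M_n/C\le h\le CM_n$ and $|t-\tau_n|\le Ch$.
\item Let $R=\wT_1\circ\cdots\circ\wT_5$. At large heights the cylinder has an area
form $(1+O(e^{-ch}))\,dt\wedge dh$ for which the signed area between any
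homotopically nontrivial simple loop and its image by $R$ is zero. In particular the
loop meets its image.
\end{enumerate}
\end{teo}

When $5\nmid k$, all the $T_r$ reduce to $T$, see Proposition~\ref{formula}. The second
tool produces accelerating orbits that survive non-autonomous perturbations. For the
unperturbed map such orbits were found by Addas-Zanata \cite{AZ}. Our proof uses sub- and
supersolutions, in the manner of Angenent \cite{An}. We write
$\Delta^2y_m=y_{m+1}-2y_m+y_{m-1}$.

\begin{teo}\label{acc}
Let $\kappa$ be any smooth $1$-periodic function with zero mean such that
$(s,t)\mapsto(t,2t-s+\kappa(t))$ has no invariant circle. There are $\delta>0$ and an
integer $Q\ge1$ such that, for all continuous functions $E_m:\R^3\to(-\delta,\delta)$, the
recurrence
\begin{equation}\label{scalar}
\Delta^2y_m=\kappa(y_m)+E_m(y_{m-1},y_m,y_{m+1}),\qquad m\ge1,
\end{equation}
has a solution with $y_{m+1}-y_m=m/Q+O(\sqrt m)$.
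\end{teo}

Section~\ref{pr} collects preliminary results and Section~\ref{tools} proves the two
tools. Persistence and growth are treated in Section~\ref{pers}, non-persistence in
Section~\ref{nonpers}, and long periods in Section~\ref{lp}.

\section{Preliminary results}\label{pr}

We use two classical theorems. A map has the \emph{intersection property} if every
homotopically nontrivial simple loop meets its image.

\begin{teo}[Moser \cite{Mo}]\label{moser}
There are an integer $j_0$ and $\delta_0>0$ such that the following holds for all
$\omega\in\R$ and $0<\mu\le1$. A smooth map
$(t,y)\mapsto(t+\omega+\mu y+f_1,\,y+f_2)$, defined on $\R/\Z\times[0,1]$, with the intersection
property and with $\|f_1\|_{C^{j_0}}+\|f_2\|_{C^{j_0}}\le\delta_0\mu$, has an invariant circle
which is a $C^1$ graph.

Consequently, an elliptic fixed point of a smooth area preserving map, with no resonance
of order at most $4$ and nonzero first Birkhoff coefficient, is surrounded by $C^1$
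invariant curves.
\end{teo}

In the next three statements $\kappa$ is any smooth $1$-periodic function with zero
mean, and $T(s,t)=(t,2t-s+\kappa(t))$.

\begin{teo}[Birkhoff, see {\cite[Ch.~I]{H}} and \cite{Ma}]\label{birk}
Every invariant circle of $T$ is a Lipschitz graph over the angle. If there is none,
there are finite orbits along which the height increases by arbitrarily large amounts.
\end{teo}

The following is a simple form of Mather's criterion \cite{Ma}.

\begin{lem}\label{mather}
If $\min(2+\kappa')\cdot\max(2+\kappa')<2$, then $T$ has no invariant circle.
\end{lem}

\begin{proof}
On an invariant circle, $T$ induces an increasing bi-Lipschitz map $G$ of the variable $t$,
with $G(t)+G^{-1}(t)=2t+\kappa(t)$. Both $G$ and $G^{-1}$ then have Lipschitz constant
at most $M=\max(2+\kappa')$. So both have derivative at least $1/M$ almost everywhere,
and $2+\kappa'\ge2/M$.
\end{proof}

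\begin{lem}\label{kam}
Let $\Gamma$ be a KAM circle of $T$. Every map with the intersection property which is
sufficiently $C^{j_0}$-close to $T^5$ near $\Gamma$ has an invariant circle near $\Gamma$.
\end{lem}

\begin{proof}
The argument is standard. In suitable symplectic coordinates $\Gamma=\{I=0\}$ and
$T(\theta,I)=(\theta+\omega+a(\theta)I+O(I^2),I+O(I^2))$, with $a>0$ by the twist condition.
Conjugation by the time-one map of the Hamiltonian $\chi(\theta)I^2/2$ adds
$\chi(\theta+\omega)-\chi(\theta)$ to $a$. As $\omega$ is Diophantine, we can make $a$ a
positive constant. Area preservation then forces the second component to be $I+O(I^3)$.
With $I=\mu y/(5a)$, the map $T^5$ becomes
$(\theta+5\omega+\mu y+O(\mu^2),\,y+O(\mu^2))$. For a small fixed $\mu$,
Theorem~\ref{moser} applies to it and to all nearby maps with the intersection property.
\end{proof}

We now turn to \eqref{eqz}. Let $\lambda(x)=\log(1+e^x)$. Then
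$\lambda(x)=x+\lambda(-x)$, the derivatives of $\lambda$ are bounded, and
$|\lambda^{(j)}(x)|\le C_je^x$ for all $j\ge0$. When an error term for a smooth function is
written $O(e^{w})$, we mean that it \emph{and each of its derivatives} are bounded by a
constant times $e^w$. Constants may depend on the parameters and on the order of the
derivative, but not on $n$.

\begin{lem}\label{five}
As functions of $(z_n,z_{n+1})$ on $\{z_n\le0\}$,
\begin{align*}
z_{n+5}&=z_n-b_{n+1}+\lambda(z_{n+1}+b_{n+4})-\lambda(z_{n+1}-b_{n+1})+O(e^{z_n}),\\
z_{n+6}&=z_{n+1}+b_{n+5}+O(e^{z_n}).
\end{align*}
\end{lem}

\begin{proof}
The right side of \eqref{eqz} equals $b_n+\lambda(z_n-b_n)$ and also
$z_n+\lambda(b_n-z_n)$. So $z_{n+2},\dots,z_{n+6}$ have bounded derivatives of each positive
order. We have
\[
z_{n+2}=-z_n+b_{n+1}+\lambda(z_{n+1}-b_{n+1})\ge-z_n+\max(b_{n+1},z_{n+1}).
\]
Hence $z_{n+3}=z_{n+2}-z_{n+1}+O(e^{z_n})$ and $z_{n+3}\ge-z_n$. It follows that
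$z_{n+4}=-z_{n+1}+O(e^{z_n})$. Substituting in
$z_{n+5}=z_{n+4}+\lambda(b_{n+4}-z_{n+4})-z_{n+3}$ gives the first formula. It shows that
$z_{n+5}-z_n$ is bounded, so the second follows from
$z_{n+6}=b_{n+5}+\lambda(z_{n+5}-b_{n+5})-z_{n+4}$.
\end{proof}

\begin{lem}\label{trop}
There is a constant $C$ such that, if $M_n$ is large, then $M_{n\pm1}\asymp M_n$, and some
$j\in[n,n+5]$ satisfies $z_j\le-|z_{j+1}|+C$ and $|z_j|\asymp M_n$.
\end{lem}

\begin{proof}
The difference $\log(a_n+e^y)-\max(0,y)$ is bounded. So, over a bounded number of steps, $z$
stays at bounded distance from a solution of $y_{n+1}+y_{n-1}=\max(0,y_n)$. Each such solution
repeats a block $-\xi,-\eta,\xi,\xi+\eta,\eta$ with $\xi,\eta\ge0$, because the consecutive pairs
of these blocks cover the plane. Take for $j$ the position of $-\xi$ if $\xi\ge\eta$, and that of
$-\eta$ otherwise.
\end{proof}

\section{Proof of the main tools}\label{tools}

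Assume the hypothesis of Theorem~\ref{red}. Congruences $n\equiv r$ are modulo $5$. Fix a
sequence $\{B_n\}$ with $B_n-B_{n-5}=b_n$. Then $B_{n+\eps N}=B_n+l_n$, and $B_n-l_n\tau_n$ is
bounded. Put
\begin{equation}\label{ag}
\alpha_n=B_n+b_{n+4},\quad \gamma_n=B_n-b_{n+1},\quad
f_n(v)=\lambda(v+\alpha_n)-\lambda(v+\gamma_n).
\end{equation}
Let $\Sigma_n=\sum_{j\ge1}f_{n-5j}$ if $\eps=1$, and $\Sigma_n=-\sum_{j\ge0}f_{n+5j}$ if
$\eps=-1$. In both cases $\Sigma_{n+5}-\Sigma_n=f_n$. We have $f_n=O(e^{v+B_n})$ and
$f_n=b_{n+1}+b_{n+4}+O(e^{-v-B_n})$. Summing geometric series, we see that
$\Sigma_n-B_{n-4}-B_{n-1}$ has a limit $\Psi_r$ as $\tau_n\to+\infty$ with $n\equiv r$, and that
\begin{equation}\label{sig}
\Sigma_n(v)=O(e^{v+B_n}),\qquad
\Sigma_n(v)=\Psi_r(v)+B_{n-4}+B_{n-1}+O(e^{-v-B_n}).
\end{equation}
From $\Sigma_{n+\eps N}(v)=\Sigma_n(v+l_r)$ we get $\Psi_r(v+l_r)=\Psi_r(v)+l_{r+1}+l_{r-1}$.
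Therefore
\begin{equation}\label{kr}
\kappa_r(t):=-\frac{\Psi_r(-l_rt)+(l_{r+1}+l_{r-1})t}{l_{r-1}}
\end{equation}
is $1$-periodic. This defines the maps $T_r$. By \eqref{sig}, the derivatives of $\Sigma_n$ of
each positive order are bounded uniformly in $n$.

For $n\equiv r$ define a global chart $\psi_n:\cS\to\R^2$ by
\[
v=z_{n+1}-B_n,\qquad u=\Sigma_n(v)-z_n-B_{n-4},\qquad
\psi_n(z)=(s,t)=\Big(-\frac u{l_{r+1}},-\frac v{l_r}\Big).
\]
The change between $(z_n,z_{n+1})$ and $(s,t)$ has uniformly bounded derivatives in both
directions. If $\sigma$ is the shift $(\sigma z)_n=z_{n+\eps N}$, then
\begin{equation}\label{equiv}
\psi_{n+\eps N}(z)=\psi_n(\sigma z)+(1,1).
\end{equation}

\begin{lem}\label{charts}
Let $n\equiv r$, $z=\psi_n^{-1}(s,t)$ and $T_r(s,t)=(t,t')$.
\begin{enumerate}[(i)]
\item On $\{z_n\le0\}$, $\ \psi_{n+5}\circ\psi_n^{-1}=\id+O(e^{z_n})$.
\item On $\{z_n\le0\le z_{n+1}\}$, $\ \psi_{n-1}\circ\psi_n^{-1}=T_r+O(e^{z_n})+O(e^{-z_{n+1}})$.
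\item Up to uniformly bounded errors,
\[
z_{n+1}=l_r(\tau_n-t),\qquad
z_n=\begin{cases}-l_{r+1}(\tau_n-s)&\text{if }\tau_n\le t,\\
-l_{r-1}(t'-\tau_n)&\text{if }\tau_n\ge t.\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Lemma~\ref{five} says that $z_{n+6}-B_{n+5}=v$ and $z_{n+5}=z_n-b_{n+1}+f_n(v)$, up to
$O(e^{z_n})$. Now use $\Sigma_{n+5}=\Sigma_n+f_n$ and $B_{n+1}=B_{n-4}+b_{n+1}$.

(ii) Let $u',v'$ be the coordinates at time $n-1$. By \eqref{sig},
\[
v'=z_n-B_{n-1}=\Psi_r(v)-u+O(e^{-z_{n+1}}).
\]
Also $\Sigma_{n-1}(v')=O(e^{z_n})$ and $-z_{n-1}=z_{n+1}-b_n+O(e^{z_n})$, so
$u'=v+O(e^{z_n})$. By \eqref{kr}, the map $(u,v)\mapsto(v,\Psi_r(v)-u)$ is $T_r$ in the
coordinates $(s,t)$.

(iii) The first formula is $z_{n+1}=v+B_n$. In $z_n=\Sigma_n(v)-u-B_{n-4}$, use the first estimate
of \eqref{sig} if $\tau_n\le t$ and the second if $\tau_n\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
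Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Given $P=(s,t)$,
choose $n\equiv r$ with $\tau_n\le t\le\tau_{n'}$, where $n'=n+5\eps$, and set
\[
\Xi_r(P)=\psi_n^{-1}\Big(P+\chi\big(\tfrac N5(t-\tau_n)\big)
\big(\psi_n\psi_{n'}^{-1}(P)-P\big)\Big).
\]
This map is smooth, and $\Xi_r(P+(1,1))=\sigma^{-1}\Xi_r(P)$ by \eqref{equiv}.

Let $P$ have large height $h$ and let $T_r(P)=(t,t')$, so that $t'-t\asymp h$. Put
$d=\min l_r/(3\max l_r)$ and
\[
I(P)=[\,s+d(t-s),\ t'-d(t'-t)\,].
\]
Suppose that $n\equiv r$ and that $\tau_n$ is at bounded distance from $I(P)$. By
Lemma~\ref{charts}(iii), at $\psi_n^{-1}(P)$ we have $z_n<0$ and $|z_n|\asymp M_n\asymp h$. So, for
these $n$, the maps $\psi_{n+5}\psi_n^{-1}$ and their inverses are exponentially close to the
identity on any fixed ball around $P$. Composing $O(h)$ of them, we find $c>0$ such that
\begin{equation}\label{near}
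\psi_n\circ\Xi_r=\id+O(e^{-ch})\quad\text{on the ball }B(P,2),
\qquad\text{if } n\equiv r,\ \tau_n\in I(P).
\end{equation}
In particular $\Xi_r$ is a local diffeomorphism at $P$.

(i) Take $n\equiv r$ with $|\tau_n-(t+t')/2|\le1$. Since $d\le1/3$, we have $\tau_n\in I(P)$ and
$\tau_{n-1}\in I(T_rP)$, the second interval being the one for the index $r-1$. At
$\psi_n^{-1}(P)$ both $-z_n$ and $z_{n+1}$ are positive and of order $h$. Decreasing $c$ if
necessary, Lemma~\ref{charts}(ii) and \eqref{near} give
\[
\psi_{n-1}\circ\Xi_r=T_r+O(e^{-ch})\ \text{ near }P,\qquad
\psi_{n-1}\circ\Xi_{r-1}=\id+O(e^{-ch})\ \text{ on }B(T_rP,2).
\]
Hence there is exactly one point $\wT_r(P)\in B(T_rP,1)$ with $\Xi_{r-1}(\wT_rP)=\Xi_r(P)$. This
characterization does not involve $n$. So $\wT_r$ is smooth, commutes with the translation by $(1,1)$,
and equals $T_r+O(e^{-ch})$. Multiply the error by a cutoff in $h$ which is $0$ for
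$h\le h_0-1$ and $1$ for $h\ge h_0$. As $T_r^{-1}$ is Lipschitz, the resulting map is a diffeomorphism
of $\R^2$ when $h_0$ is large.

(ii) By \eqref{near} and Lemma~\ref{trop}, the solution $\Xi_r(P)$ has $M_n\asymp h$ for all $n$ with
$\tau_n\in I(P)$. The same solution is $\Xi_{r-1}(\wT_rP)$, and $I(P)\cup I(\wT_rP)$ contains the
required interval.

(iii) Take $j$ as in Lemma~\ref{trop}, $r\equiv j$ and $P=(s,t)=\psi_j(z)$. Suppose that $\tau_j\le t$. By
Lemma~\ref{charts}(iii), $l_{r+1}(\tau_j-s)$ equals $|z_j|$ and is at least $l_r(t-\tau_j)$, both up to
bounded errors. So $h\asymp|z_j|\asymp M_n$ and
\[
\tau_j-s\ge\frac{l_r}{l_r+l_{r+1}}\,h-O(1)\ge dh .
\]
If $\tau_j\ge t$, the same argument gives $t'-t\asymp M_n$ and $t'-\tau_j\ge d(t'-t)$. In both cases
$h\asymp M_n$ and $\tau_j\in I(P)$. By \eqref{near}, $z=\Xi_r(P')$ for some $P'\in B(P,1)$.

(iv) The form $\Omega=dz_n\wedge dz_{n+1}$ on $\cS$ does not depend on $n$, so $\sigma$ preserves it. In the
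chart $\psi_n$ it is a constant multiple of $dt\wedge dh$. By \eqref{near}, $\Xi_0^*\Omega$ is a constant
multiple of $(1+O(e^{-ch}))\,dt\wedge dh$, and it descends to the cylinder. Write $\Omega=d\varpi$. Since
$\cS$ is a plane, $(\sigma^{-1})^*\varpi-\varpi=dS$ for some function $S$. Lift a loop to a path $\Gamma$ from
$P$ to $P+(1,1)$, and put
\[
\mathcal A(\Gamma)=\int_{\Xi_0\circ\Gamma}\varpi-S(\Xi_0(P)).
\]
By Stokes' theorem, the difference between the values of $\mathcal A$ on two loops is the signed
$\Xi_0^*\Omega$-area between them. At large heights $\Xi_0\circ R=\Xi_0$, so
$\mathcal A(R\circ\Gamma)=\mathcal A(\Gamma)$.
\end{proof}

Next we compute the functions $\kappa_r$. We use the logistic probability density and its Fourier transform,
\begin{equation}\label{rho}
\varrho_l(x)=l\lambda''(lx)=\frac l{4\cosh^2(lx/2)},\qquad
\int_\R\varrho_l(x)e^{-2\pi i\nu x}dx=\frac{2\pi^2\nu}{l\sinh(2\pi^2\nu/l)} .
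\end{equation}
Let $\langle x\rangle$ denote the fractional part of $x$. Comparing Fourier series, \eqref{kappa} gives
\begin{equation}\label{conv}
\kappa'=\varrho_{|L|}*\Pi,\qquad
\Pi(t)=\sum_{n=1}^k\big(\langle t-p_n\rangle-\langle t-q_n\rangle\big).
\end{equation}
Here $\Pi$ is a step function, with a jump $-1$ at each $p_n$ and $+1$ at each $q_n$.

\begin{propo}\label{formula}
\begin{enumerate}[(i)]
\item $\displaystyle\kappa_r''(t)=\eps\frac{l_r}{l_{r-1}}\sum_{n\equiv r}
\Big(\varrho_{l_r}\big(t-\tfrac{\gamma_n}{l_r}\big)-\varrho_{l_r}\big(t-\tfrac{\alpha_n}{l_r}\big)\Big)$.
\item Let $5\nmid k$ and $kk'\equiv1$. For a suitable choice of $\{B_n\}$,
\[
\kappa_{-m}(t)=\kappa_0(t+\eps k'm/5)\quad(m\in\Z),\qquad \kappa(t)=\eps\kappa_0(\eps t).
\]
\end{enumerate}
\end{propo}

\begin{proof}
(i) Differentiate \eqref{kr} twice and use $\Psi_r''=\eps\sum_{n\equiv r}f_n''$.

(ii) The sequence $b_n-L/k$ has zero sum over a period, so we can take $B_n$ equal to $nL/(5k)$ plus a
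$k$-periodic sequence. Then $B_{n+k}=B_n+L/5$, whence $\Psi_{r+k}(v)=\Psi_r(v+L/5)-2L/5$ and
$\kappa_{r+k}(t)=\kappa_r(t-\eps/5)$. This gives the first identity.

The numbers $B_n/L-k'n/5 \bmod 1$ are phases, and after adding a constant to $B$ they are the
$\vartheta_n$. We have $\alpha_n=B_n+B_{n+4}-B_{n-1}$ and $\gamma_n=B_n+B_{n-4}-B_{n+1}$. So for $n\equiv0$ we
get $\alpha_n/L=p_n$ and $\gamma_n/L=q_{n-4}$ modulo $1$. Any $k$ consecutive multiples of $5$ cover
$\Z/k\Z$. By (i) and \eqref{conv}, the periodic functions $\eps\kappa_0(\eps t)$ and $\kappa(t)$ have the same second
derivative.

It remains to see that $\kappa_0$ has zero mean. Each $T_r$ preserves $dt\wedge dh$ and has flux
$\int_0^1\kappa_r=\int_0^1\kappa_0$. So the signed Euclidean area between the circle $\{h=H\}$ and its image by $R$
tends to $5\int_0^1\kappa_0$ as $H\to\infty$. By Theorem~\ref{red}(iv) it tends to $0$.
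\end{proof}

By an \emph{orbit} we mean a sequence $P_m=(s_m,t_m)$ with $P_{m+1}=\wT_{-m}(P_m)$. While the heights are at
least $h_0$, the solution $\Xi_{-m}(P_m)$ does not depend on $m$. When $5\nmid k$ we use at step $m$ the
\emph{shifted coordinates}
\[
\big(s_m+\eps k'(m-1)/5,\ \ t_m+\eps k'm/5\big).
\]
They change heights by a constant, and on the cylinder they depend only on $m\bmod5$. By
Proposition~\ref{formula}(ii), in these coordinates every $T_{-m}$ becomes $T_0$. Moreover $T_0$ is conjugate to $T$ by
$P\mapsto\eps P$.

\begin{proof}[Proof of Theorem~\ref{acc}]
Let $D=\max|\kappa|+1$. We build two sequences, both of the form $m^2/(2Q)+O(m+1)$, such that
\begin{equation}\label{subsup}
\Delta^2\overline y_m\le\kappa(\overline y_m)-\delta,\qquad
\Delta^2\underline y_m\ge\kappa(\underline y_m)+\delta,\qquad m\ge1 .
\end{equation}

By Theorem~\ref{birk}, the equation $\Delta^2y_m=\kappa(y_m)$ has a finite solution $y_0,\dots,y_{Q-1}$ whose first
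and last differences, $h^-$ and $h^+$, satisfy $h^+-h^->2D+2$. For small $\delta\in(0,1)$ the same holds for the
solution $\overline y_0,\dots,\overline y_{Q-1}$ of $\Delta^2y_m=\kappa(y_m)-\delta$ with the same initial data. Keep the
names $h^\pm$ for its differences. Choose $\overline y_Q\in\overline y_0+\Z$ with
$\overline y_Q-\overline y_{Q-1}\in[h^+-D-1,h^+-D]$, and extend the sequence by
\[
\overline y_{m+Q}=\overline y_m+m+(\overline y_Q-\overline y_0).
\]
Then $\Delta^2\overline y_{Q-1}\le-D$ and $\Delta^2\overline y_Q\le h^-+1-(h^+-D-1)\le-D$. Both $\Delta^2\overline y_m$ and
$\overline y_m\bmod1$ are $Q$-periodic, so the first inequality in \eqref{subsup} holds.

Now fix an integer $J>2D+2$. Let $\underline y_0,\dots,\underline y_{JQ-1}$ solve $\Delta^2y_m=\kappa(y_m)+\delta$, with
$\underline y_0=\underline y_1$ a zero of $\kappa$. For small $\delta$ its last difference $h^*$ is less than $1$. Choose
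$\underline y_{JQ}\in\underline y_0+\Z$ with $\underline y_{JQ}-\underline y_{JQ-1}\in[h^*+D,h^*+D+1]$, and extend by
\[
\underline y_{m+JQ}=\underline y_m+Jm+(\underline y_{JQ}-\underline y_0).
\]
The second differences at $JQ-1$ and $JQ$ are at least $D$, which gives the second inequality. The two extension rules
imply the stated asymptotics. Adding a large integer multiple of $m+1$ to $\overline y_m$, we may assume that
$\underline y_m<\overline y_m$ for all $m\ge0$.

Fix $n$, put $y_0=\underline y_0$ and $y_{n+1}=\underline y_{n+1}$, and consider the box
$\prod_{m=1}^n[\underline y_m,\overline y_m]$. By \eqref{subsup}, the function $\Delta^2y_m-\kappa(y_m)-E_m$ is negative on the
face $y_m=\overline y_m$ and positive on the face $y_m=\underline y_m$. The Poincar\'e--Miranda theorem gives a common zero of
these $n$ functions. A diagonal limit as $n\to\infty$ is a solution of \eqref{scalar} with $y_m=m^2/(2Q)+O(m+1)$. Its second
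differences are bounded, so $y_{m+i}-y_m=i(y_{m+1}-y_m)+O(i^2)$. Taking $i=\lfloor\sqrt m\rfloor$ finishes the proof.
\end{proof}

\section{Persistence and growth of the solutions}\label{pers}

\begin{lem}\label{barrier}
Under the hypothesis of Theorem~\ref{red}, if $R$ has invariant circles at arbitrarily large heights, then \eqref{eq} is persistent.
\end{lem}

\begin{proof}
Let $z$ be a solution with unbounded amplitude, and $\Gamma$ an invariant circle contained in $\{h\ge H\}$, with $H$ large.
By Theorem~\ref{red}(iii), followed by at most four of the maps $\wT_r$, we have $z=\Xi_0(P)$ with $P$ above $\Gamma$. The
region above $\Gamma$ is invariant under $R$ and $R^{-1}$. So the whole orbit of $P$ has heights at least a fixed multiple of
$H$, and $t_m\to\pm\infty$ as $m\to\pm\infty$. By Theorem~\ref{red}(ii), $M_0$ is at least a fixed multiple of $H$. This is
impossible, since $H$ is arbitrarily large.
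\end{proof}

\begin{propo}\label{small}
Let $\Lambda\ge1$. There are $\delta(\Lambda),C(\Lambda)>0$ such that \eqref{eq} is persistent if the $\ell_r$ are nonzero, have
the same sign, satisfy $\max l_r\le\Lambda\min l_r$, and one of the following holds:
\begin{enumerate}[(a)]
\item $\|\kappa_r'\|_{C^{j_0}}\le\delta(\Lambda)$ for all $r$;
\item $g(\ell_r)\ge C(\Lambda)k$ for all $r$.
\end{enumerate}
Moreover, for every $k$, each point $(a,\dots,a)$ with $a\neq1$ is interior to $\cP_k$.
\end{propo}

\begin{proof}
(a) Replace each $\kappa_r$ by its mean. The product of the five ratios $l_{r+1}/l_{r-1}$ is $1$, so $T_1\circ\cdots\circ T_5$ becomes
an affine map $(t,h)\mapsto(t+Ah+c_1,h+c_2)$ with $1\le A\le5\Lambda^2$. At large heights $R$ differs from this map by
$O(\delta)$ in the $C^{j_0}$ norm, with a constant depending only on $\Lambda$. The intersection property gives $c_2=O(\delta)$. For
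any large $H$, put $y=A(h-H)$ and apply Theorem~\ref{moser} with $\mu=1$. For small $\delta$ we obtain an invariant circle near height
$H$, and Lemma~\ref{barrier} applies.

(b) By Proposition~\ref{formula}(i) and \eqref{rho}, the $\nu$-th Fourier coefficient of $\kappa_r''$ has modulus at most
$2k\Lambda\cdot2\pi^2\nu/(l_r\sinh(2\pi^2\nu/l_r))$. Take $C(\Lambda)\ge g(1)$, so that $l_r\le1$. From
\begin{equation}\label{sinh}
\sinh\nu x\ge e^{(\nu-1)x}\sinh x\qquad(x>0,\ \nu=1,2,\dots)
\end{equation}
we get that $\|\kappa_r'\|_{C^{j_0}}$ is at most an absolute constant times $\Lambda k/g(l_r)$. So (b) implies (a) if $C(\Lambda)$ is large.

Finally, the same Fourier series shows that $\|\kappa_r'\|_{C^{j_0}}$ depends continuously on the parameters. For constant parameters
$a\ne1$, all $\ell_r$ are equal and $\alpha_n=\gamma_{n+10}$, so $\kappa_r'=0$. Hence (a) holds nearby, with $\Lambda=2$.
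\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
We work in the shifted coordinates, where each step of an orbit is $T_0+O(e^{-ch})$. The letters $c_i$ denote positive constants.

(i) Suppose that $M_n$ is large, with $n>0$. By Theorem~\ref{red}(iii), the solution comes from a point of height $H\asymp M_n$, at a time
within $O(H)$ of $\tau_n$. Each step changes the height by a bounded amount. So the height stays above $H/2$ during $c_1H$ steps in both
directions, and each of these steps lasts a time at least $c_1H$. By Theorem~\ref{red}(ii), $M_j\ge c_2H$ for $|j-n|\le c_2H^2$. Therefore
either $c_2H\le M_0$ or $c_2H^2\le n$.

(ii) Write step $m$ as $(s,t)\mapsto(t+e_m^1,\,2t-s+\kappa_0(t)+e_m^2)$. Taking $h_0$ large, the functions $e_m^1,e_m^2$ are as small as we
wish in $C^1(\R^2)$. Then the equation for $t_{m+1}$ determines $s_m$ as a continuous function of $(t_m,t_{m+1})$. So orbits correspond to the
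solutions of
\[
\Delta^2t_m=\kappa_0(t_m)+e^2_m(s_m,t_m)-e^1_{m-1}(s_{m-1},t_{m-1}).
\]
For $y_m=\eps t_{\eps m}$ this has the form \eqref{scalar}, with the function $\kappa$ of \eqref{kappa} and $|E_m|<\delta$. Theorem~\ref{acc} gives
a half-orbit whose heights are asymptotic to $m/Q$, with $y_m\sim m^2/(2Q)$. Its tail lies in $\{h\ge h_0\}$ and so defines a solution of
\eqref{eqz}. The shift of coordinates is only $O(m)$ and $\eps\tau_n=n/N$, so Theorem~\ref{red}(ii) gives $M_n\asymp\sqrt n$.

(iii) The map $T_0$ has an invariant Lipschitz graph $h=w(t)$. Put $\eta=h-w(t)$. For each $i\in\Z$ the circle $\{\eta=i\}$ and its two sides are
invariant under $T_0$, which is bi-Lipschitz. Hence there is $c_3\in(0,1)$ such that, along an orbit with heights at least $H/2$, the numbers
$d_m=\eta(P_m)-i$ satisfy
\[
d_m\ge0\ \Longrightarrow\ d_{m\pm1}\ge c_3d_m-O(e^{-cH/2}).
\]
If $d_0\ge1$, it follows that $d_m>0$ for $|m|\le c_4H$. So $\eta$ drops by at most $2$ in $c_4H$ steps, in either direction. An orbit through a
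point of height $H$ therefore stays above $H/2$ during $c_5H^2$ steps. As in (i), $M_j\ge c_6H$ for $|j-n|\le c_6H^3$, and $M_n=O(n^{1/3})$.

(iv) The map $T_0$ has a KAM circle $\Gamma$ and commutes with integer translations of the height. Near the high translates of $\Gamma$, the map $R$ is
arbitrarily $C^{j_0}$-close to $T_0^5$ and has the intersection property. Lemmas~\ref{kam} and~\ref{barrier} give persistence. By \eqref{kappa}, a small
change of the parameters changes $\kappa$ little in $C^\infty$, so the same argument applies to nearby parameters.
\end{proof}

\section{Non-persistence}\label{nonpers}

In this section $5\nmid k$ and $k\notin\{1,2,3,6\}$, unless otherwise stated. Put
\[
D_\nu=\sum_{n=1}^k\big(e^{2\pi i\nu p_n}-e^{2\pi i\nu q_n}\big).
\]
The first Fourier coefficient of $\kappa'$ has modulus $\pi|D_1|/g(L)$. It is also a Fourier coefficient of the nonnegative function
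$\kappa'-\min\kappa'$, whose mean is $-\min\kappa'$. Therefore
\begin{equation}\label{first}
\min\kappa'\le-\pi|D_1|/g(L).
\end{equation}
We look for phases that place all the $p_n$ at one point.

\begin{lem}\label{group}
Let $\cG_k$ be the group of $k$-periodic sequences in $\R/\Z$ with $\vartheta_{n+3}+\vartheta_{n+2}=\vartheta_n$. It is finite, and:
\begin{enumerate}[(i)]
\item some $\vartheta\in\cG_k$ has $|D_1|\ge k$;
\item for some $\vartheta\in\cG_k$, the function $\Pi$ of \eqref{conv} is at most $-2$ on an interval.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\cG_k$ is the set of $k$-periodic points of an automorphism of the $3$-torus with characteristic polynomial $X^3+X^2-1$. This polynomial has
a real root $\xi=0.7548\ldots$ and two roots of modulus $\xi^{-1/2}$. So $\cG_k$ is finite, of order $\prod|1-\zeta^k|$, the product being over the three roots. For
$k=1,\dots,9$ the orders are
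\[
1,\ 1,\ 1,\ 5,\ 1,\ 7,\ 8,\ 5,\ 19 .
\]
Since $\xi^{-5}>4$, for $k\ge10$ the order is at least $(1-\xi^k)(\xi^{-k/2}-1)^2>7$. For our values of $k$ it does not divide $7$, so
$\cG_k\not\subset\cG_6$.

Because $X^5+X-1=(X^2-X+1)(X^3+X^2-1)$, every $\vartheta\in\cG_k$ has $p_n=0$ and $q_n=\vartheta_{n-1}-\vartheta_{n+5}$ for all $n$. Hence $q\not\equiv0$ for some
$\vartheta\in\cG_k$.

(i) By shift invariance, each $e^{2\pi iq_n}$ is a nontrivial character of $\cG_k$. So the mean of $D_1$ over $\cG_k$ is $k$.

(ii) Take $\vartheta$ with $q\not\equiv0$, and let $m$ be the number of nonzero terms in a period of $q$. As $q\in\cG_k$, it has no three consecutive zeros, so
$m\ge3$ if $k\ge7$. For $k=4$ take $\vartheta_n=3^n/5$. Then the $q_n$ are $1/5,2/5,3/5,4/5$ in some order, and $m=4$.

Just to the right of $0$ we have $\Pi=-\sum\langle-q_n\rangle$. This is an integer, since $\sum q_n=\sum p_n=0$ modulo $1$. For $-\vartheta$ the corresponding
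integer is $-\sum\langle q_n\rangle$. The two add up to $-m\le-3$, so one of them is at most $-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prod}]
(i) This is Proposition~\ref{small}(b) with $\Lambda=1$.

(ii) If $g(L)\le\pi k/2$, take the phases of Lemma~\ref{group}(i). Then $\min(2+\kappa')\le0$ by \eqref{first}. If $|L|$ is large, take those of
Lemma~\ref{group}(ii). As $|L|\to\infty$, the kernel $\varrho_{|L|}$ is an approximate identity, so \eqref{conv} gives $\min(2+\kappa')\le o(1)$, while
$2\le\max(2+\kappa')\le2+k$. In both cases the strict inequality of Lemma~\ref{mather} holds, and it continues to hold for nearby parameters. Now apply
Theorem~\ref{crit}(ii).

(iii) When $L=0$ there is a $k$-periodic sequence with $B_n-B_{n-5}=b_n$. Define $\alpha_n,\gamma_n,f_n$ by \eqref{ag}, and put $F=f_1+\dots+f_k$ and
$v=z_1-B_0$. For $z_0$ sufficiently negative, $k$ applications of Lemma~\ref{five} give
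\begin{equation}\label{zero}
z_{5k}=z_0+F(v)+O(e^{z_0}),\qquad z_{5k+1}=z_1+O(e^{z_0}).
\end{equation}
The vectors $\alpha,\gamma\in\R^k$ are the images of $B$ under a circulant matrix and under its transpose. So they have the same sum and the same Euclidean norm. Since
\[
\int_{-\infty}^X\lambda(v+x)\,dv=\frac{(X+x)^2}2+\frac{\pi^2}6+o(1)\qquad(X\to+\infty),
\]
we get $\int_\R F=0$.

Suppose that $\alpha$ is not a rearrangement of $\gamma$. Then $e^F$ is a rational function of $e^v$ different from $1$, so $F\le-2\eta<0$ on some interval. Start with $v$ in
the middle third of this interval and with $z_0$ very negative. By \eqref{zero} and induction, $z_{5kj}\le z_0-j\eta$, and $v$ moves in total by at most a constant times
$\sum_je^{z_0-j\eta}$. So $v$ never leaves the interval. As $F$ is bounded, $M_n\asymp n$ for all these solutions.

If $\alpha$ is a rearrangement of $\gamma$, then for some $n$
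\[
B_0+B_4-B_{-1}=B_n+B_{n-4}-B_{n+1},
\]
which is a linear condition on $b\in\cH_0$. Since $k\nmid5$, there is no cancellation within either side. So the condition is trivial only if $n=-2$ and
$\{0,4\}=\{-2,-6\}$ modulo $k$, which forces $k\mid6$.
\end{proof}

\begin{exa}\label{ex4}\rm
Let $k=4$. For the parameters $(2,2,1/4,1)$ we have $L=0$. In units of $\log2$ we can take $B=(1,2,0,0)$, and then $\alpha=(2,3,-2,0)$ and $\gamma=(0,4,0,-1)$. So an open set of solutions
is unbounded. By Theorem~\ref{prod}(i), $(2,2,1/4,d)$ is persistent for all $d\ne1$ close to $1$.

The parameters $(A^2,A,A^3,1/A)$ have $L=5\log A$ and phases $\vartheta_n=3^n/5$. Here $2+\Pi=j$ on $(j/5,(j+1)/5)$, for $j=0,\dots,4$. The tail of the logistic density is
$\int_x^\infty\varrho_L=1/(1+A^{5x})$. For $A\ge100$, \eqref{conv} gives $0\le2+\kappa'\le4$ and
\[
2+\kappa'(1/10)\le\frac5{1+A^{1/2}}+\frac3{1+A^{3/2}}<\frac12 .
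\]
By Lemma~\ref{mather} and Theorem~\ref{crit}(ii), some solution has $M_n\asymp\sqrt n$.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $k$ is arbitrary. Persistence for $k\mid6$ is proved in \cite[Sec.~4]{CGM13}. The first assertion of (ii) is contained in Proposition~\ref{small}. The second follows from
Theorem~\ref{prod}(ii) if $5\nmid k$, and from \cite[Thm.~6]{CGM13}, quoted in the introduction, if $5\mid k$. This proves (i) and (ii).

For (iii), fix $\vartheta^*$ as in Lemma~\ref{group}(ii) and $L$ so large that $T$ has no invariant circle. Lift $\vartheta^*$ to a $k$-periodic sequence of rationals with common
denominator $d$. Let $\mathbf 1_n$ be $1$ if $k\mid n$ and $0$ otherwise, and for $y\in\R$ put
\[
b_n(y)=L\big(\mathbf 1_n+y(\vartheta_n^*-\vartheta^*_{n-5})\big).
\]
These parameters lie in $\cH_L$ and have phases $y\vartheta^*$. For $y\in d\Z$ we have $\kappa=0$, and they are persistent by Theorem~\ref{crit}(iv). For $y\in1+d\Z$ they are non-persistent by
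Theorem~\ref{crit}(ii). Each $a_n(y)$ is a constant times an integer power of $w=e^{Ly/d}$. If $\cP_k$ were semialgebraic, the persistent values of $w$ would form a finite union of points and intervals,
and they do not.
\end{proof}

\section{Long periods}\label{lp}

\begin{proof}[Proof of Theorem~\ref{long}]
(i) Density in $\cH_L$ corresponds to choosing $\vartheta_1,\dots,\vartheta_k$ independently and uniformly. As at the end of the proof of Theorem~\ref{prod}, the linear forms $p_n$ and $q_n$ in
$\vartheta$ are pairwise different. Each has sum of coefficients $1$, so none is the opposite of another. Hence $\mathbb E|D_\nu|^2=2k$ for all $\nu\geq1$, and the variables
\[
X_n=\cos2\pi p_n-\cos2\pi q_n
\]
are uncorrelated, with mean $0$ and variance $1$. Apart from six terms, $X_1,\dots,X_k$ is a segment of a fixed bounded stationary $6$-dependent sequence. By the central limit theorem for such sequences
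\cite{HR}, $\operatorname{Re}D_1/\sqrt k$ tends in law to a standard Gaussian.

If $g(L_k)/\sqrt k\to0$, then $\pi|D_1|\ge2g(L_k)$ with probability tending to $1$. This implies non-persistence, by \eqref{first}, Lemma~\ref{mather} and Theorem~\ref{crit}(ii).

If $g(L_k)/\sqrt k\to\infty$, then $|L_k|\le1$ for large $k$. By \eqref{kappa} and \eqref{sinh}, $\mathbb E\|\kappa'\|_{C^{j_0}}=O(\sqrt k/g(L_k))$, which tends to $0$. So condition (a) of
Proposition~\ref{small} holds with probability tending to $1$.

(ii) Take phases with $k\le|D_1|\le2k$, by Lemma~\ref{group}(i), and add a constant to them so that $D_1>0$. Choose $L>0$ with $g(L)=2\pi D_1/K$. This is possible for large $k$, and $L\to0$. The first harmonic
of $\kappa$ is $\frac K{2\pi}\cos2\pi t$. By \eqref{sinh}, the sum of the others is $O(Ke^{-2\pi^2/L})$ in every $C^j$ norm.

(iii) We use a stable accelerator mode, as in \cite{Ch,DF}. Suppose that $L>0$, that $\kappa(t^*)=1$, and that $2+\kappa'(t^*)=2\cos\varphi$ with $0<\varphi<\pi/2$. Then $y_m^*=t^*+m(m+1)/2$ solves
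$\Delta^2y_m=\kappa(y_m)$. The deviations $w_m=y_m-y_m^*$ satisfy the autonomous equation
\[
w_{m+1}+w_{m-1}=2w_m+\kappa(t^*+w_m)-1=2\cos\varphi\;w_m+\beta_2w_m^2+\beta_3w_m^3+\cdots .
\]
It defines an area preserving map $S$ with an elliptic fixed point at the origin. Insert $w_m=\zeta e^{i\omega m}+\bar\zeta e^{-i\omega m}+\cdots$, and solve for the harmonics $0$ and $2$. The first harmonic then gives
$2\cos\omega-2\cos\varphi=\beta|\zeta|^2$ to leading order, where
\[
\beta=3\beta_3+\beta_2^2\Big(\frac2{1-\cos\varphi}+\frac1{\cos2\varphi-\cos\varphi}\Big).
\]
Thus the first Birkhoff coefficient is a nonzero multiple of $\beta$.

For $\kappa=\frac K{2\pi}\cos2\pi t$ and $K\downarrow2\pi$, such a point $t^*$ exists, with $\varphi\to0$, $\beta_2=-2\pi^2$ and $\beta_3\to0$. The bracket is asymptotic to $10/(3\varphi^2)$, so $\beta\ne0$ for $K$
slightly larger than $2\pi$. These conditions are open in the $C^3$ topology. By (ii), for all large $k$ they hold on a nonempty open set of parameters with $L>0$. For such parameters, Theorem~\ref{moser} gives a closed
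$S$-invariant disc $\mathcal D$ with $C^1$ boundary.

Use the shifted coordinates, centered at step $m$ at $(y_{m-1}^*,y_m^*)$. Near $\mathcal D$, step $m$ of an orbit is a diffeomorphism $S_m=S+O(e^{-cm})$. The points of $\mathcal D$ that $S_m$ sends outside $\mathcal D$ lie within
$O(e^{-cm})$ of $\partial\mathcal D$, so they have measure $O(e^{-cm})$. For large $m_0$, the Jacobian of $S_{m-1}\circ\cdots\circ S_{m_0}$ is at least $1/2$ along orbits that stay in $\mathcal D$. Hence the points that start in $\mathcal D$ at
step $m_0$ and leave it later have measure $O(e^{-cm_0})$. For large $m_0$, a set of positive measure never leaves. These orbits have heights $m+O(1)$ and times asymptotic to $m^2/2$, so they give solutions with
$M_n\asymp\sqrt n$. Since $\Xi_{-m_0}$ is a local diffeomorphism, these solutions have positive measure.
\end{proof}

\subsection*{A final remark}

Theorem~\ref{crit} characterizes exactly the growth of order $\sqrt n$. It leaves persistence undecided when $T$ has invariant circles but no KAM circle, and there we only obtain $M_n=O(n^{1/3})$. By
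Theorem~\ref{long}(ii), locating this borderline involves the breakdown of the last invariant circle of the standard map. We have not treated the exceptional subspaces of Theorem~\ref{prod}(iii), and for $5\mid k$ we give only
sufficient conditions. We also do not know whether Theorem~\ref{long}(iii) holds for small periods such as $k=4$.

\end{document}
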